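\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\kay}{\mathcal{K}}

\begin{document}

\title{A Short Proof of the $2k$-Approximation for\\ Motif Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{motif correlation clustering}, every set of $k$ vertices carries a cost for being split and a cost for being kept together, and one looks for the cheapest partition of the vertices. Li, Puleo and Milenkovic showed that, when the two costs sum to one, an LP relaxation followed by neighborhood growing gives a $2k$-approximation. We prove their theorem in about one page, for the same algorithm, the whole parameter range and arbitrary pivots. The proof removes the weights at the outset and then groups the motifs that differ only in their vertex nearest to the pivot. One estimate then covers both split and unsplit motifs. A short supplement shows that the factor $2k$ also holds for the smaller LP built on pairwise distances, and for motifs of mixed sizes, where the best general factor known to us was $4(k-1)$.
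\end{abstract}

\section{Introduction}

In the correlation clustering model of Bansal, Blum and Chawla~\cite{BBC}, pairs of objects are marked as similar or dissimilar, and the task is to find a partition, with any number of parts, that respects these marks as far as possible. We are concerned with the \emph{MinDisagree} objective, which counts the violated marks. It is NP-hard to minimize even if every pair is marked~\cite{BBC}. For that setting, Charikar, Guruswami and Wirth~\cite{CGW} obtained a $4$-approximation by solving a linear program (LP) and growing neighborhoods around arbitrary pivots. Other methods give better constants~\cite{ACN,CMSY,GS}. Puleo and Milenkovic~\cite{PM} showed that the factor $4$ persists under \emph{probability weights}, where the costs of separating and of joining a pair sum to one.

Motif correlation clustering attaches such costs to sets of $k$ vertices, so that triangles and other small patterns can guide the partition. Li, Dau, Puleo and Milenkovic~\cite{LDPM} gave a $9$-approximation for $k=3$. Gleich, Veldt and Wirth~\cite{GVW} obtained the factor $4(k-1)$ for every $k$, and Fukunaga~\cite{Fuk} obtained $O(k\log n)$ for unrestricted weights. The main theorem of Li, Puleo and Milenkovic~\cite[Theorem~3.1]{LPM} lowers the factor for probability weights to $2k$, using an LP with $\Theta(n^{2k-1})$ constraints. Their proof, the only one we know of, distinguishes eight cases. It analyzes split and unsplit motifs separately, with a counting argument and an endpoint computation for each, and it carries the weights throughout.

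We make two contributions. The first is a short proof of that theorem. A one-line inequality replaces the weights by a single $1$-Lipschitz function of the LP values. We then group the motifs by what remains after deleting their vertex nearest to the pivot. Each group is indexed by an initial segment of the pivot's neighborhood, so the averaging test of the algorithm applies to it directly, with no counting. Split and unsplit groups become mirror images under $x\mapsto 1-x$ and are treated together. The second contribution uses the same groups to obtain the factor $2k$ from the smaller LP of~\cite{LDPM,GVW,LPM}, and for motifs of several sizes at once.

Several ingredients come from earlier work. Accounting round by round, sorting by distance from the pivot, averaging over initial segments, and separating far vertices from moderately far ones are all due to~\cite{CGW}. For $k=2$ our groups are the edge sets used there and in~\cite{PM}, and the latter paper bounds the LP cost of both kinds of edge set by a common lemma. The comparison of a motif with one in which the pivot replaces a vertex is from~\cite{LPM}. The nearest vertex of a motif is used in~\cite{GVW}, where split motifs are grouped by their farthest vertex. The double count for singleton clusters appears in both~\cite{GVW} and~\cite{LPM}. What we add is the weight-free symmetric formulation, the choice of groups for $k>2$, and the final estimate of Appendix~\ref{app:2}. The proofs below use no outside results.

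\section{Notation and problem formulation}

Let $V$ be a set of $n$ vertices and let $k\geq 2$ be a constant. For $S\subseteq V$, write $\kay(S)$ for the family of $k$-subsets of $S$, which we call \emph{tuples}. We abbreviate $T\cup\{u\}$ to $T+u$. Every tuple $K$ has weights $w_K^+,w_K^-\geq 0$ with
\[
w_K^+ + w_K^-=1 .
\]
A partition of $V$ \emph{splits} $K$ if no part contains $K$. The \emph{motif correlation clustering} (MCC) problem asks for a partition that minimizes the cost
\begin{equation}\label{eq:mcc}
\sum_{K\text{ split}} w_K^+ \;+\sum_{K\text{ not split}} w_K^- .
\end{equation}
The \emph{mixed} problem (MMCC) has sizes $2\leq k_1<\dots<k_d$ and multipliers $\lambda_1,\dots,\lambda_d\geq0$. Its cost is the sum over $i$ of $\lambda_i$ times the cost~\eqref{eq:mcc} for tuples of size $k_i$.

Given a value $x_K\in[0,1]$, the \emph{LP cost} of $K$ is
\[
\ell_K=w_K^+x_K+w_K^-(1-x_K).
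\]
If $x_K$ is the indicator that a partition splits $K$, then $\sum_K\ell_K$ equals~\eqref{eq:mcc}.

\section{Main results}

The relaxations and the rounding procedure in this section are those of~\cite{LPM}. The first relaxation has one variable per tuple:
\begin{align*}
\textbf{LP1}\qquad \min\quad &\sum_{K\in\kay(V)}\ell_K\\
\text{s.t.}\quad & 0\leq x_K\leq 1 &&\text{(for all $K$)},\\
& x_{K_3}\leq x_{K_1}+x_{K_2} &&\text{(whenever $K_1\cap K_2\neq\emptyset$ and $K_3\subseteq K_1\cup K_2$)}.
\end{align*}
In~\cite{LPM} the three tuples are required to be distinct. This gives the same LP, since the other constraints follow from $x\geq0$. The indicators of any partition are feasible, so the optimum of \textbf{LP1} is at most that of MCC.

Algorithm~\ref{alg:round} rounds a feasible solution. We call one pass through its loop a \emph{round}.

\begin{algorithm}[ht]
\caption{Neighborhood growing with parameters $\alpha$ and $\beta$.}
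\label{alg:round}
\begin{algorithmic}[1]
\STATE $S\gets V$
\WHILE{$|S|\geq k$}
\STATE Take any $v\in S$ as the pivot, and put $y_v=0$
\STATE $y_u\gets\min\{x_K: K\in\kay(S),\ u,v\in K\}$ for each $u\in S\setminus\{v\}$
\STATE $N\gets\{u\in S\setminus\{v\}: y_u\leq\alpha\}$ and $N'\gets N+v$
\STATE $C\gets\{v\}$ if $\sum_{u\in N}y_u>\alpha\beta|N|$, and $C\gets N'$ otherwise
\STATE Make $C$ a cluster, and put $S\gets S\setminus C$
\ENDWHILE
\STATE Cluster the remaining vertices in any way
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:1}
Let $0<\alpha\leq 1/k$ and $0<\beta\leq1/2$. For every feasible solution of \textbf{LP1} and every choice of pivots, Algorithm~\ref{alg:round} returns a partition of cost at most $\frac{1}{\alpha\beta}\sum_K\ell_K$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:1}.
\end{proof}

With $\beta=1/2$ and an optimal LP solution, this is the $\frac2\alpha$-approximation of~\cite[Theorem~3.1]{LPM}. The choice $\alpha=1/k$ gives the factor $2k$.

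The second relaxation has only $O(n^k+n^3)$ constraints. It adds variables $z_{tu}=z_{ut}\geq0$, with $z_{uu}=0$, which stand for the separation of $t$ from $u$:
\begin{align*}
\textbf{LP2}\qquad \min\quad &\sum_{K\in\kay(V)}\ell_K\\
\text{s.t.}\quad & z_{tu}\leq x_K\leq 1 &&\text{(for all $K$ and $t,u\in K$)},\\
& (k-1)\,x_K\leq\sum_{\{t,u\}\subseteq K}z_{tu} &&\text{(for all $K$)},\\
& z_{tu}\leq z_{st}+z_{su} &&\text{(for all $s,t,u\in V$)}.
\end{align*}
Partitions are again feasible, because a split tuple contains at least $k-1$ separated pairs. To round \textbf{LP2}, one replaces line~4 of Algorithm~\ref{alg:round} by $y_u\gets z_{vu}$.

\begin{theorem}\label{thm:2}
Let $0<\alpha\leq 1/k$ and $0<\beta\leq1/2$. For every feasible solution of \textbf{LP2} and every choice of pivots, Algorithm~\ref{alg:round} with $y_u=z_{vu}$ returns a partition of cost at most $\frac{1}{\alpha\beta}\sum_K\ell_K$.
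\end{theorem}
\begin{proof}
See Appendix~\ref{app:2}.
\end{proof}

This bound was proved in~\cite[Theorem~3.2]{LPM} for $\alpha,\beta\leq 1/k$, which gives the factor $k^2$, and in~\cite{GVW} for $\alpha=\frac{1}{2(k-1)}$ and $\beta=\frac12$, which gives $4(k-1)$. Theorem~\ref{thm:2} gives $2k$, so the larger LP is not needed for that factor.

For MMCC, the relaxation \textbf{LP3} imposes the constraints of \textbf{LP2} for every size $k_i$, with shared variables $z$, and minimizes $\sum_i\lambda_i\sum_{|K|=k_i}\ell_K$. We round it like \textbf{LP2}, running the loop as long as $|S|\geq k_1$.

\begin{corollary}\label{cor:mixed}
For $0<\alpha\leq1/k_d$ and $0<\beta\leq1/2$, rounding an optimal solution of \textbf{LP3} gives a $\frac1{\alpha\beta}$-approximation for MMCC. In particular, MMCC has a $2k_d$-approximation.
\end{corollary}
\begin{proof}
Appendix~\ref{app:2} compares the clustering cost with the LP cost in each round separately, and the rounds do not depend on the tuple size. Since $\alpha\leq1/k_i$, the comparison holds for each size $k_i$. Multiply by $\lambda_i$, and sum over all sizes and rounds.
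\end{proof}

The parameter ranges in~\cite[Corollary~3.3 and Theorem~3.4]{LPM} both lie within the range of Corollary~\ref{cor:mixed}.

\appendix

\section{Proof of Theorem~\ref{thm:1}}\label{app:1}

Put $\tau=\alpha\beta$, so that $2\tau\leq\alpha\leq 1/2$. A round \emph{settles} the tuples of $\kay(S)$ that meet its cluster $C$. Fewer than $k$ vertices survive the loop, so every tuple is settled exactly once. We may therefore fix one round and compare the two costs on the tuples that it settles.

\paragraph{Removing the weights.}
For a settled tuple $K$, let $c_K$ be the cost that the algorithm pays, and let $p_K$ measure how far the LP agrees with the outcome:
\[
(c_K,p_K)=\begin{cases}(w_K^+,\;x_K)&\text{if $K\not\subseteq C$},\\ (w_K^-,\;1-x_K)&\text{if $K\subseteq C$}.\end{cases}
\]
In both cases $\ell_K=c_Kp_K+(1-c_K)(1-p_K)$. With $\varphi(p)=\min\{p-\tau,\,1-p\}$, this gives
\[
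\ell_K-\tau c_K=c_K(p_K-\tau)+(1-c_K)(1-p_K)\geq\varphi(p_K).
\]
It thus suffices to prove
\begin{equation}\label{eq:goal}
\sum_{K\text{ settled}}\varphi(p_K)\geq0 .
\end{equation}
The function $\varphi$ is $1$-Lipschitz, nonnegative on $[\tau,1]$, and at least $\tau$ on $[2\tau,1-\tau]$.

\paragraph{Using the constraints.}
For $u\in S\setminus\{v\}$, let $M_u\supseteq\{u,v\}$ be a tuple that attains the minimum $y_u$. Let $T\subseteq S\setminus\{u,v\}$ have $k-1$ elements. Each of $T+u$ and $T+v$ meets $M_u$, and its union with $M_u$ contains the other. The constraints of \textbf{LP1} therefore give
\begin{equation}\label{eq:swap}
|x_{T+u}-x_{T+v}|\leq y_u ,
\end{equation}
which also holds trivially for $u=v$. Next, every $K\in\kay(S)$ that contains $v$ satisfies
\begin{equation}\label{eq:pivot}
x_K\geq\max_{u\in K}y_u,\qquad\text{and}\qquad x_K\leq 1-\alpha\ \text{ if }K\subseteq N'.
\end{equation}
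The first bound holds by the definition of $y_u$. For the second, start from $M_t$ for some $t\in K\setminus\{v\}$. This tuple has value at most $\alpha$ and misses at most $k-2$ vertices of $K$. Bring them in one at a time, each in place of a vertex outside $K$. The current tuple always shares $v$ with $M_u$, so bringing in $u$ raises the value by at most $x_{M_u}\leq\alpha$. Hence $x_K\leq(k-1)\alpha\leq1-\alpha$.

\paragraph{Case 1:} \emph{$\sum_{u\in N}y_u>\tau|N|$, so $C=\{v\}$.}
The settled tuples are those that contain $v$, and $p_K=x_K$. We apply~\eqref{eq:pivot}. If $K\not\subseteq N'$, then $x_K>\alpha$, so $\varphi(x_K)\geq0$. If $K\subseteq N'$ and $u\in K\setminus\{v\}$, then $x_K\geq y_u$ and $1-x_K\geq\alpha\geq y_u$, so
\[
\varphi(x_K)\geq y_u-\tau .
\]
Sum this over all such pairs $(K,u)$. Each $K$ occurs $k-1$ times, and all $u\in N$ occur equally often. Since $\sum_{u\in N}(y_u-\tau)>0$, we obtain~\eqref{eq:goal}.

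\paragraph{Case 2:} \emph{$\sum_{u\in N}y_u\leq\tau|N|$, so $C=N'$.}
Order $S$ by nondecreasing $y_u$, with $v$ first. Then $N'$ is an initial segment, and a tuple is settled exactly when its first vertex lies in $N'$. For a set $T\subseteq S\setminus\{v\}$ of size $k-1$, let $P_T$ consist of the vertices of $N'$ that precede all of $T$. The groups $\{T+u:u\in P_T\}$ partition the settled tuples, so it suffices to prove~\eqref{eq:goal} within each group. The set $P_T$ is an initial segment of $N'$ and contains $v$. The average of $y$ over $P_T$ is thus at most its average over $N'$, whence
\begin{equation}\label{eq:avg}
\sum_{u\in P_T}(\tau-y_u)\geq0 .
\end{equation}

Fix $T$ and put $q=p_{T+v}$. If $T\not\subseteq N'$, then $p_K=x_K$ throughout the group, and if $T\subseteq N'$, then $p_K=1-x_K$ throughout. Either way, \eqref{eq:pivot} and~\eqref{eq:swap} give
\[
q\geq\alpha\qquad\text{and}\qquad |p_{T+u}-q|\leq y_u\leq\alpha\quad\text{for all }u\in P_T .
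\]
If $q\geq\alpha+\tau$, then every $p_{T+u}$ is at least $\tau$, so every $\varphi(p_{T+u})$ is nonnegative. Otherwise $2\tau\leq q<\alpha+\tau\leq1-\tau$, so
\[
\varphi(p_{T+u})\geq\varphi(q)-y_u\geq\tau-y_u ,
\]
and the sum over the group is nonnegative by~\eqref{eq:avg}. This proves~\eqref{eq:goal} and the theorem. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{app:2}

We keep the notation of Appendix~\ref{app:1}, now with $y_u=z_{vu}$. As in~\cite{GVW,LPM}, the constraints of \textbf{LP2} imply
\begin{equation}\label{eq:lp2}
x_K\geq y_t-y_u\quad(t,u\in K),\qquad\qquad x_K\leq\sum_{u\in K}z_{su}\quad(s\in V).
\end{equation}
Indeed, $x_K\geq z_{tu}\geq z_{vt}-z_{vu}$, and the second bound follows by summing $z_{tu}\leq z_{st}+z_{su}$ over the pairs in $K$ and dividing by $k-1$. Taking $u=v$ in the first bound and $s=v$ in the second recovers~\eqref{eq:pivot}. So only~\eqref{eq:swap} is missing, and it was used only in the last paragraph of Case~2. We replace that paragraph as follows.

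Fix $T$ and put $m=\max_{t\in T}y_t$. If $p_{T+u}\geq\tau$ for all $u\in P_T$, then every term of the group is nonnegative. Otherwise choose $s\in P_T$ with $p_{T+s}<\tau$. By~\eqref{eq:avg}, it suffices to show that $\varphi(p_{T+u})\geq\tau-y_u$ for all $u\in P_T$, that is,
\begin{equation}\label{eq:window}
2\tau-y_u\;\leq\; p_{T+u}\;\leq\;1-\tau+y_u .
\end{equation}
We use~\eqref{eq:lp2} and the inequalities $k\tau\leq1/2$ and $2\tau\leq\alpha\leq1/k$.

\paragraph{Case 2.1:} \emph{$T\not\subseteq N'$, so $p_{T+u}=x_{T+u}$.}
Here $m>\alpha$, so $x_{T+u}\geq m-y_u\geq2\tau-y_u$. For the upper bound we measure distances from $s$. Every $t\in T$ has $z_{st}\leq x_{T+s}<\tau$, and $z_{su}\leq y_s+y_u\leq\alpha+y_u$. Therefore
\[
x_{T+u}\leq(k-1)\tau+\alpha+y_u\leq1-\tau+y_u .
\]

\paragraph{Case 2.2:} \emph{$T\subseteq N'$, so $p_{T+u}=1-x_{T+u}$.}
Measuring distances from $v$ gives $x_{T+u}\leq(k-1)\alpha+y_u\leq1-2\tau+y_u$, which is the lower bound in~\eqref{eq:window}. Since $s$ precedes $T$, it also gives
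\[
km\geq x_{T+s}>1-\tau>1/2\geq k\tau .
\]
Hence $x_{T+u}\geq m-y_u\geq\tau-y_u$, which is the upper bound in~\eqref{eq:window}. \qed

\end{document}
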